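\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\diag}{\operatorname{diag}}
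\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Prime points on spheres and their orthogonal grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka, Einsiedler and Shapira proved that the grids orthogonal to the primitive integer points of a large sphere in dimension $d\geq6$ are equidistributed. We prove that, in the same dimensions, this remains true for the points all of whose coordinates are prime. More generally, the coordinates may be split into two blocks of size at least three and each block confined to an arbitrary set. The error term saves a power of the radius, and the block size three is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $d\geq4$ and put $n=d-1$. For a positive integer $D$ we write $R=\sqrt D$, and $\bS^{n}(D)$ for the set of primitive $v\in\bZ^d$ of length $R$. Such a vector has a direction $v/R$ on the unit sphere $\bS^n$ and an orthogonal lattice $\Lambda_v=\bZ^d\cap v^\perp$. The integer solutions of $(w,v)=1$ project to a translate of $\Lambda_v$, the \emph{orthogonal grid} of $v$.

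To compare these grids we follow \cite{AES}. Let $\bG={\rm ASL}_n$ be the group of matrices in $\SL_d$ with last row $e_d^t$. Choose $k_v\in\SO_d(\bR)$ and $g_v\in\SL_d(\bZ)$ with $k_vv=Re_d$ and $v^tg_v=e_d^t$, and put $a_D=\diag(R^{-1/n},\dots,R^{-1/n},R)$. The double coset
\[
[\Delta_v]=\SO_n(\bR)\,a_Dk_vg_v\,\bG(\bZ)\in\cY_n=\SO_n(\bR)\backslash\bG(\bR)/\bG(\bZ)
\]
is independent of the choices and describes the grid up to rotation and scaling. Aka, Einsiedler and Shapira proved for $d\geq6$ that the pairs $(v/R,[\Delta_v])$, $v\in\bS^n(D)$, equidistribute in $\bS^n\times\cY_n$ as $D\to\infty$.

We ask whether this survives an arithmetic restriction on the coordinates. Let $\bP(D)$ be the set of $v\in\bS^n(D)$ whose coordinates are all prime. By Hua's theorem \cite{Hua},
\begin{equation}\label{eq:hua}
|\bP(D)|\gg R^{d-2}(\log R)^{-d}
\end{equation}
for $d\geq5$ and large $D\equiv d\pmod{24}$. The asymptotic formula behind \eqref{eq:hua}, with each $v_i/R$ confined to a fixed interval, shows that the directions equidistribute to the uniform measure $m_{\bS^n_+}$ on the positive part of the sphere. Let $\nu_D$ be the law of $(v/R,[\Delta_v])$ for a uniformly chosen $v\in\bP(D)$, and let $m_{\cY_n}$ be the uniform probability measure on $\cY_n$. The natural expectation is the following.

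\begin{conjecture}\label{conj}
For every $d\geq4$, the measures $\nu_D$ converge weak$^*$ to $m_{\bS^n_+}\otimes m_{\cY_n}$ as $D\to\infty$ with $D\equiv d\pmod{24}$.
\end{conjecture}

For a function $\phi$ on $\cY_n$, let $\|\phi\|$ be the least constant with $|\phi(y)|\leq\|\phi\|$ and $|\phi(gy)-\phi(y)|\leq\|\phi\|\,\|g-1\|$ for all $g\in\bG(\bR)$ and $y\in\bG(\bR)/\bG(\bZ)$.

\begin{thm}\label{thm:primes}
Conjecture \ref{conj} holds for $d\geq6$. Moreover, there is $\delta=\delta(d)>0$ such that for large $D\equiv d\pmod{24}$
\[
\frac1{|\bP(D)|}\sum_{v\in\bP(D)}\phi([\Delta_v])=\int\phi\,dm_{\cY_n}+O(\|\phi\|D^{-\delta}).
\]
\end{thm}

This estimate uses nothing about the primes except \eqref{eq:hua}. Write $v=(\ba,\bb,\bc)\in\bZ^3\times\bZ^3\times\bZ^{d-6}$. Our main theorem allows completely arbitrary weights.

\begin{thm}\label{thm:main}
For every $d\geq6$ there is $\delta>0$ with the following property. If $\alpha,\beta:\bZ^{d-3}\to\mathbb C$ are bounded by $1$ and $\int\phi\,dm_{\cY_n}=0$, then for every $D$
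\begin{equation}\label{eq:main}
\Bigl|\sum_{v=(\ba,\bb,\bc)\in\bS^n(D)}\alpha(\ba,\bc)\,\beta(\bb,\bc)\,\phi([\Delta_v])\Bigr|\ll_d\|\phi\|\,R^{d-2}D^{-\delta}.
\end{equation}
\end{thm}

Recall that $|\bS^n(D)|\asymp R^{d-2}$. So if $\mathcal A\subset\bZ^3$ and $\mathcal B\subset\bZ^{d-3}$ are any sets, possibly depending on $D$, and $\mathcal A\times\mathcal B$ contains a proportion at least $D^{-\delta/2}$ of $\bS^n(D)$, then the grids of these points equidistribute. The same holds for any other splitting into two blocks of size at least three. With a block of size two the estimate is false (Remark \ref{rem:sharp}), so six is the least dimension for a theorem of this kind. In particular, we do not reach the cases $d=4,5$ of Conjecture \ref{conj}.

The proof in \cite{AES} rests on the invariance of the counting measure under a $p$-adic orthogonal group, and weights destroy this invariance. We remove them by two applications of the Cauchy--Schwarz inequality, as in the theory of quasirandom graphs \cite{CGW}. The resulting sum runs over pairs of points on two-dimensional spheres. By positivity we may keep only the pairs joined by a rational rotation of small denominator. These are the rotations of Linnik's ergodic method \cite{Linnik,ElMV}. What remains is an unweighted problem on $\bS^n(D)$, with congruence conditions to a modulus that is a small power of $D$.

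That problem is solved in Theorem \ref{thm:orbits}. We follow the principle of Einsiedler, Margulis and Venkatesh \cite{EMV} (see also \cite{EMMV}), which goes back to Ratner's work: two nearby generic points produce additional invariance, and a spectral gap makes this effective. Einsiedler, R\"uhr and Wirth \cite{ERW} used it to obtain a rate for directions and orthogonal lattices when $d=4,5$. The general theorem of \cite{ELMW} concerns anisotropic semisimple ambient groups. Since neither result covers grids with a growing level, we give a direct proof.

The study of orthogonal lattices goes back to Maass \cite{Maass} and was continued by Schmidt \cite{Schmidt} and Marklof \cite{Marklof}. Subspaces of higher codimension are treated in \cite{AMW}. For $d=3$, where the stabilizer is a torus and to which we add nothing, see \cite{AES3,Kh} and the recent work of Blomer, Brumley and Radziwi\l\l\ \cite{BBR}. We know of no earlier result on the orthogonal lattices of the prime points of a sphere, in any dimension.

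\section{Notation and plan of the paper}

From now on $d\geq6$, so $n\geq5$, and $D$ is large. The letters $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line. Implied constants depend only on $d$ and on $\eps>0$. We write $e(\theta)=e^{2\pi i\theta}$ and, for real $\theta$, $\|\theta\|$ for the distance to $\bZ$. Compact groups carry their Haar probability measures.

We embed $\SL_n$ in $\bG$ as the upper left block and write $\tau(w)\in\bG$ for the translation by $w$. Every element of $\bG$ is of the form $y=\bar y\tau(w)$ with $\bar y\in\SL_n$. Put
\[
Y=\bG(\bA)/\bG(\bQ)\subset\SL_d(\bA)/\SL_d(\bQ),\qquad X=\SO_d(\bR)\backslash\SL_d(\bA)/\SL_d(\bQ),
\]
and let $m_Y$ be the invariant probability measure on $Y$. Each point of $Y$ has an \emph{integral representative} in $\bG(\bR\times\hZ)$, unique up to $\bG(\bZ)$. It has \emph{height at most $V$} if some integral representative satisfies $\|y_\infty\|\leq V$, in the operator norm.

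The space $\cY_n$ is the quotient of $Y$ by $\SO_n(\bR)\times\bG(\hZ)$. The image in $\cY_n$ of a point $y\SL_d(\bQ)\in Y$ is determined by the lattice
\begin{equation}\label{eq:lattice}
y_\infty(\bQ^d\cap y_f^{-1}\hZ^d)\subset\bR^d,
\end{equation}
and $[\Delta_v]$ corresponds to $a_Dk_v\bZ^d$.

For $M\geq1$, let $\cF(M)$ be the set of Borel functions $f$ on $X\times Y$ such that
\begin{itemize}
\item $|f|\leq1$ and $|f(x,gy)-f(x,y)|\leq\|g-1\|$ for $g\in\bG(\bR)$;
\item $f$ is invariant under the principal congruence subgroup of level $M$ in $\SL_d(\hZ)\times\bG(\hZ)$.
\end{itemize}
We put $f^g(x,y)=f(x,gy)$ and $f^\natural(x,y)=\int f(x,y')\,dm_Y(y')$.

In \S\ref{sec:orbits} we state the unweighted theorem and collect the tools for its proof, which occupies \S\ref{sec:proof}. In \S\ref{sec:neighbours} we apply it to vectors related by rational rotations. The weights enter only in \S\ref{sec:deduce}.

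\section{Effective equidistribution of joined adelic orbits}\label{sec:orbits}

Let $p>n$ be a prime not dividing $D$. Let $Q_0$ be the Gram matrix of the form $2w_1w_n+w_2^2+\dots+w_{n-2}^2-Dw_{n-1}^2$, and write $\langle\cdot,\cdot\rangle$ for the bilinear form it defines on $\bQ_p^n$. It has determinant $D$ and Witt index at least two. Put
\[
J_\infty=a_D^{-2},\qquad J_p=\diag(Q_0,D^{-1}),\qquad H_p=\SO(Q_0)(\bQ_p).
\]
The stabilizers of $J_\infty$ in $\bG(\bR)$ and of $J_p$ in $\bG(\bQ_p)$ are $\SO_n(\bR)$ and $H_p$. Let $K_H=\SO(Q_0)(\bZ_p)$ and
\[
K=\SO_n(\bR)\times K_H\times\prod_{\ell\neq p}\bG(\bZ_\ell).
\]

Let $S_1=I_d,S_2,\dots$ represent the finitely many $\SL_d(\bZ)$-classes of positive definite symmetric integer matrices of determinant one. Let $L_i$ be $\bZ^d$ with the inner product $(\cdot,\cdot)$ given by $S_i$, and let $\Gamma_i$ be its group of automorphisms of determinant one. Denote by $\cV$ the disjoint union of the sets of primitive vectors of length $R$ in the $L_i$. It is classical that $|\cV|\ll R^{n-1}$. By the \emph{density} of a subset of $\cV$ we mean its cardinality divided by $R^{n-1}$.

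For $v\in\cV\cap L_i$ choose $g_v\in\SL_d(\bZ)$ with $v^tS_ig_v=e_d^t$. Its first $n$ columns are a basis of $\Lambda_v=L_i\cap v^\perp$, and
\[
T_v=g_v^tS_ig_v=\begin{pmatrix}Q_v&b_v\\ b_v^t&*\end{pmatrix},\qquad\det Q_v=D.
\]
For $J\in\{J_\infty,J_p\}$, the solutions $y\in\bG$ of $y^tJy=T_v$ are the matrices
\begin{equation}\label{eq:y}
y=\begin{pmatrix}A&AQ_v^{-1}b_v\\0&1\end{pmatrix},
\end{equation}
where $A\in\SL_n$ transforms the upper left block of $J$ into $Q_v$. There is such a solution $y_\infty\in\bG(\bR)$. There is also one $y_p\in\bG(\bZ_p)$, because unimodular forms over $\bZ_p$ are classified by rank and determinant. Let $y_v\in Y$ have these components at $\infty$ and $p$ and the identity elsewhere. The orbit $Ky_v$ depends only on $v$.

The map $y\mapsto(\SO_d(\bR)a_D^{-1}y,\,y)$ from $Y$ to $X\times Y$ is equivariant for the diagonal action of $KH_p$, where $\SO_n(\bR)$ acts trivially on $X$. Let $\omega_v$ be the image of $y_v$, and define a measure of bounded total mass by
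\begin{equation}\label{eq:mu}
\mu(f)=R^{1-n}\sum_i\frac1{|\Gamma_i|}\sum_{v\in\cV\cap L_i}\int_Kf(\kappa\omega_v)\,d\kappa.
\end{equation}

\begin{thm}\label{thm:orbits}
There is $\delta_0>0$ such that for every large $D$ the prime $p$ can be chosen so that
\[
\mu(f)=\mu(f^\natural)+O(D^{-\delta_0})
\]
for all $M\leq D^{\delta_0}$ and all $f\in\cF(M)$.
\end{thm}

\subsection{Invariance and spectral gap}

\begin{lem}\label{lem:inv}
The measure $\mu$ is $H_p$-invariant.
\end{lem}

\begin{proof}
Consider the points of $Y$ which have a representative that is integral at all primes $\ell\neq p$ and satisfies
\[
y_\infty^tJ_\infty y_\infty=y_p^tJ_py_p\in{\rm Mat}_d(\bZ[\tfrac1p]).
\]
This set is invariant under $KH_p$. Multiplying by an element of $\bG(\bZ[\frac1p])$ we may take $y_p$ integral. The common value is then an integer matrix $T$, positive definite of determinant one, and $T^{-1}e_d$ is a primitive vector of length $R$ for $T$. So our set is $\bigcup_{v\in\cV}Ky_v$.

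Two vectors give the same $K$-orbit exactly when they lie in the same $\Gamma_i$-orbit, and the stabilizer of $y_v$ in $K$ is isomorphic to that of $v$ in $\Gamma_i$. Thus \eqref{eq:mu} gives each $K$-orbit a mass inversely proportional to the order of its stabilizer. This is the measure induced by a Haar measure of the unimodular group $KH_p$, in which $K$ is open.
\end{proof}

Let $H_p^+$ be the subgroup of $H_p$ generated by unipotent elements. It is the kernel of the spinor norm, so it contains
\[
t=\diag(p^{-2},1,\dots,1,p^2)\in\SL_n(\bQ_p)
\]
and all elements of $K_H$ congruent to $1$ modulo $p$. The group $K_H^+=K_H\cap H_p^+$ acts transitively on the isotropic lines modulo $p$. We need two cases of Oh's quantitative form of property (T).

\begin{thm}[{\cite[Theorem 1.1]{Oh}}]\label{thm:oh}
The following hold uniformly in the primes $\ell$ and $p$.
\begin{enumerate}
\item In a unitary representation of $\SL_n(\bQ_\ell)$ without nonzero invariant vectors, the matrix coefficient of two $\SL_n(\bZ_\ell)$-fixed unit vectors is $O(\ell^{-1/2})$ outside $\SL_n(\bZ_\ell)$.
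\item In a unitary representation of $H_p$ without nonzero $H_p^+$-invariant vectors, the matrix coefficient of two $K_H$-finite unit vectors $f_1,f_2$ at $t^j$, $j\geq0$, is
$O\bigl(p^{C-cj}(\dim\langle K_Hf_1\rangle\dim\langle K_Hf_2\rangle)^{1/2}\bigr)$.
\end{enumerate}
\end{thm}

Part (1) applies to the functions of mean zero in $L^2(Y)$. Indeed, an $\SL_n(\bQ_\ell)$-invariant function is $\bG(\bQ_\ell)$-invariant by the Mautner phenomenon, and hence constant by strong approximation.

\subsection{Hyperplane sections of the sphere}

All exceptional sets will be controlled by the next lemma. Its proof uses Weyl differencing with a Gaussian weight and the geometry of numbers, as in \cite{Goetze}.

\begin{lem}\label{lem:slice}
Let $u\in L_i$ be primitive with $|u|\leq R^{1/2}$, and let $m\in\bZ$. The number of $v\in L_i$ with $|v|=R$ and $(u,v)=m$ is $O(R^{n-2+\eps}/|u|)$.
\end{lem}

\begin{proof}
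The lattice $\Lambda=L_i\cap u^\perp$ has covolume $|u|$, and $\Lambda^*/\Lambda$ is cyclic of order $|u|^2$. The number in question is $\ll\int_0^1|G(\theta)|\,d\theta$, where
\[
G(\theta)=\sum_{v\in L_i,\ (u,v)=m}e^{-\pi|v|^2/R^2}e(\theta|v|^2).
\]
Expand $|G|^2$, fix the difference $h$ of the two variables, and apply Poisson summation to the remaining one. This gives
\[
|G(\theta)|^2\ll\frac{R^n}{|u|}\sum_{h\in\Lambda,\,k\in\Lambda^*}e^{-\frac\pi2(|h|^2/R^2+R^2|2\theta h-k|^2)}\ll\frac{R^n}{|u|}N(\theta),
\]
where $N(\theta)$ counts the pairs $(h,k)$ with $|h|\leq R$ and $|2\theta h-k|\leq1/R$.

Write $2\theta=b/r+\zeta$ with $\gcd(b,r)=1$, $r\leq R$ and $|\zeta|\leq1/(rR)$. Put $\lambda=r/R+rR|\zeta|\in[1/R,2]$. The lattice $\Lambda_r=\Lambda+r\Lambda^*$ has covolume $\gcd(r,|u|^2)/|u|$. For a pair counted by $N(\theta)$, the vector $bh-rk$ lies in $\Lambda_r\cap B_\lambda$, where $B_\lambda$ is the ball of radius $\lambda$. Once this vector is fixed, $h$ lies in a coset of $\Lambda\cap r\Lambda^*=r\Lambda_r^*$ and in a ball of radius $\min(R,1/(R|\zeta|))\leq2r/\lambda$. By the duality of successive minima,
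\[
N(\theta)\ll|\Lambda_r\cap B_\lambda|\,|\Lambda_r^*\cap B_{1/\lambda}|\ll\lambda^{-n}\frac{\gcd(r,|u|^2)}{|u|}|\Lambda_r\cap B_\lambda|^2.
\]
The successive minima of $\Lambda^*\supset\Lambda_r$ are $O(1)$ and their product is $\asymp1/|u|$. Hence $|\Lambda_r\cap B_\lambda|\ll1+\lambda|u|$, and
\[
|G(\theta)|\ll R^{n/2}\gcd(r,|u|^2)\,\lambda^{-n/2}\bigl(|u|^{-1}+\lambda\bigr).
\]
The integral of $\gcd(r,|u|^2)$ over those $\theta$ with $\lambda\leq\lambda_0$ is
\[
\ll\frac{\lambda_0}R\sum_{r\leq R\lambda_0}\gcd(r,|u|^2)\ll R^\eps\lambda_0^2.
\]
Summing over dyadic ranges of $\lambda$, we get $\int|G|\ll R^\eps(R^{n-2}/|u|+R^{n-3}+R^{n/2})$. The first term dominates, since $n\geq5$ and $|u|\leq R^{1/2}$.
\end{proof}

\begin{lem}\label{lem:rare}
\begin{enumerate}
\item Let $m\in\bZ$ and let $\mathcal U\subset L_i$ consist of at most $\rho R^{d/n}$ primitive vectors of length at most $R^{1/2}$. The set of $v\in\cV\cap L_i$ with $(u,v)=m$ for some $u\in\mathcal U$ has density $O(R^\eps\rho^{n/d})$.
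\item For $V\geq1$, the set of $v\in\cV$ for which $y_v$ has height more than $V$ has density $O(R^\eps/V)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{lem:slice} and $\sum_{u\in\mathcal U}|u|^{-1}\ll|\mathcal U|^{n/d}$. If the height exceeds $V$, reduction theory gives a primitive vector in $\Lambda_v$ of length $\ll(R/V)^{1/n}$. So (2) follows from (1) with $\rho\ll V^{-d/n}$.
\end{proof}

\subsection{Transvections}

Let $E_{ij}$ be the matrix units and put $z(s)=1+sE_{1n}$. For $s\neq0$ this matrix does not belong to $H_p$.

\begin{lem}\label{lem:gen}
Every $g\in\SL_n(\bQ_p)$ with $p^2g$ integral is a product of $O(1)$ conjugates under $K_H$ of elements $z(s)$ with $s\in p^{-1}\bZ_p$.
\end{lem}

\begin{proof}
Call such products \emph{short}, and write $e\otimes e'$ for the map $w\mapsto\langle w,e'\rangle e$. We have $E_{1n}=e_1\otimes e_1$. By Witt's theorem, $1+s\,e\otimes e$ is short for every primitive isotropic $e\in\bZ_p^n$ and every $s\in p^{-1}\bZ_p$. Hence the copy of $\SL_2(\bZ_p)$ acting on $e_1,e_n$ consists of short elements. In particular $h=\diag(2,1,\dots,1,\frac12)$ is short.

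Let $e$ be primitive isotropic in $W=\bZ_pe_2+\dots+\bZ_pe_{n-1}$, and let $s\in\bZ_p$. Using the vectors $e_1+e$, $e_1$ and $e$, we see that $1+s(e_1\otimes e+e\otimes e_1)$ is short. The element $\nu=1+s(e_1\otimes e-e\otimes e_1)$ lies in $K_H$ and equals $h\cdot\nu h^{-1}\nu^{-1}$, so it is short too. Therefore so are $1+2s\,e_1\otimes e$ and $1+2s\,e\otimes e_1$. The same holds with $e_n$ in place of $e_1$.

As $W$ has a basis of isotropic vectors, all integral elementary matrices in the first row and the first column are short. They generate $\SL_n(\bZ_p)$ in $O(1)$ steps. Finally, $z(1/p)$ lies in the double coset of $\diag(p^{-1},1,\dots,1,p)$, and the lemma follows from the Cartan decomposition.
\end{proof}

\section{Proof of Theorem \ref{thm:orbits}}\label{sec:proof}

\subsection{Step I: Additional invariance}

\begin{prop}\label{prop:inv}
Let $p>n$ be any prime not dividing $D$, let $M\geq1$ and $f\in\cF(M)$. If $g\in\SL_n(\bQ_p)$ and $p^2g$ or $p^2g^{-1}$ is integral, then
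\[
\mu(f^g)=\mu(f)+O\bigl((pM)^CD^{-c}\bigr).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:gen} and the $K_H$-invariance of $\mu$ we may take $g=z(s)$ with $s\in p^{-1}\bZ_p$. (Each factor multiplies the level by at most $p^2$.) Decompose $f$ according to the characters of $p^{-5}\bZ_p/M\bZ_p$, acting by $f\mapsto f^{z(s)}$. There are at most $p^5M$ components, each in $\cF(p^{10}M)$. Those whose character is trivial on $p^{-1}\bZ_p$ are fixed by $g$. After renaming $M$, it therefore suffices to show that $\mu(f)\ll(pM)^CD^{-c}$ when $f\in\cF(M)$ and
\begin{equation}\label{eq:eigen}
f^{z(s)}=\chi(s)f\qquad(s\in p^{-5}\bZ_p),
\end{equation}
where $\chi$ is trivial on $M\bZ_p$ but not on $p^{-1}\bZ_p$.

Put $V=R^\eta$, with $\eta>0$ small in terms of $d$. We may assume $pM\leq V^{1/50}$, since otherwise the assertion is trivial. Put $\eps_0=1/(4d+4)$, and let $q$ be the largest power of $p^2$ with $q\leq R^{(1-\eps_0)/n}$.

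\smallskip
\emph{Good vectors.} Call $v\in\cV\cap L_i$ \emph{good} if $y_v$ has height at most $V$ and there are no primitive $u\in\Lambda_v$ and nonzero $u_0\in L_i$ with
\begin{equation}\label{eq:bad}
|u|\leq VR^{1/n},\qquad|u_0|\leq2VR^{1/n}/q,\qquad(u,u_0)\equiv0\pmod{q^{1/2}}.
\end{equation}
For a given $u_0$, the number of $u\in L_i$ satisfying \eqref{eq:bad} is $\ll V^dR^{d/n}|u_0|q^{-1/2}$. The sum of this over $u_0$ is
\[
\ll V^CR^{d/n}R^{((d+1)\eps_0-(1-\eps_0)/2)/n}\leq V^CR^{d/n}R^{-1/(5n)}.
\]
By Lemma \ref{lem:rare}, the vectors which are not good have density $O(D^{-c})$.

For good $v$ choose $g_v$ and $y_\infty$ with $\|y_\infty\|\leq V$. We choose $y_p$ as follows. In each class modulo $p$ of the matrices $Q_v$, fix one member $Q_*$ and some $A_*\in\SL_n(\bZ_p)$ with $A_*^tQ_0A_*=Q_*$. In \eqref{eq:y} take
\[
A=A_v=A_*(Q_*^{-1}Q_v)^{1/2},
\]
with the root given by the binomial series. Then $A_v^tQ_0A_v=Q_v$ and $\det A_v=1$. Within a class we have $|A_v-A_{v'}|_p\leq|Q_v-Q_{v'}|_p$.

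The matrix $x_v=y_pg_v^{-1}\in\SL_d(\bZ_p)$ satisfies $x_v^tJ_px_v=S_i$. The first coordinate of $\omega_v$ has a representative with component $x_v$ at $p$, components $g_v^{-1}$ at the other primes, and a real component that depends only on $i$.

\smallskip
\emph{Matching.} Sort the good vectors into cells according to
\begin{enumerate}
\item[(a)] the index $i$, the class of $g_v$ modulo $M$, and the entries of $y_\infty$ up to an error $V^{-d}$;
\item[(b)] the class of $Q_v$ modulo the least power of $p$ that is at least $V$;
\item[(c)] the classes modulo $q$ of $x_v$ and of the last column of $y_p$.
\end{enumerate}
There are $O(q^{d(d-1)/2+n})=O(q^{n(n+3)/2})$ possibilities in (c). Since $(n+3)/2\leq n-1$, the number of cells is $\ll V^CR^{(1-\eps_0)(n-1)}$. Inside each cell we split the vectors into disjoint pairs, leaving over at most one. The unmatched elements of $\cV$ then have density $O(D^{-c})$.

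\begin{claim*}
If $v,v'$ are matched, then $|Q_v-Q_{v'}|_p=p^{-h}$ with $V\leq p^h<q^{3/2}$.
\end{claim*}

The lower bound is (b). Suppose that $Q_v\equiv Q_{v'}$ modulo $q^{3/2}$. Then $A_v\equiv A_{v'}$ modulo $q$, and (c) gives $g_v\equiv g_{v'}$ modulo $q$. The first $n$ columns of $g_v$ determine $v$. So for one of them, say $u$, the corresponding column of $g_{v'}$ is $u+qu_0$ with $u_0\neq0$. Both columns have length at most $VR^{1/n}$, and $q^{3/2}$ divides
\[
|u+qu_0|^2-|u|^2=2q(u,u_0)+q^2|u_0|^2.
\]
Thus \eqref{eq:bad} holds, although $v$ is good. This proves the claim.

\smallskip
\emph{Moving a pair.} Fix a matched pair and put $r=A_{v'}A_v^{-1}-1$, so that $|r|_p\leq p^{-h}$. Choose $j$ with $2\leq4j-h\leq5$. For $\kappa\in K$ put
\[
e_\kappa=\kappa_p^{-1}e_n,\qquad s(\kappa)=p^{-4j}\langle re_\kappa,e_\kappa\rangle\in p^{-5}\bZ_p.
\]
We assert that
\begin{equation}\label{eq:drift}
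f(t^j\kappa\omega_{v'})=\chi(s(\kappa))f(t^j\kappa\omega_v)+O(V^{-1})\qquad(\kappa\in K).
\end{equation}
Indeed, $\kappa\omega_{v'}=(g_1,g_2)\kappa\omega_v$, where $g_1\in\SL_d(\hZ)$ and $g_2\in\bG(\bR\times\hZ)$. By (a), both are congruent to $1$ modulo $M$ away from $p$, and $g_{2,\infty}=1+O(V^{-1})$. At $p$, the entries of $g_2-1$ have absolute value at most $\max(p^{-h},q^{-1})$, and its $(1,n)$ entry is $\langle re_\kappa,e_\kappa\rangle$. The matrix $g_{1,p}$ preserves $J_p$ and is congruent to $1$ modulo $q$. Since $g_{1,p}e_n$ is isotropic, the $(1,n)$ entry of $g_{1,p}$ is divisible by $q^2$.

Conjugation by $t^j$ multiplies the $(1,n)$ entry by $p^{-4j}$, and increases the absolute values of the other entries by a factor at most $p^{2j}\leq p^{3+h/2}$. By the claim, the entries of $t^jg_{1,p}t^{-j}-1$ and of $t^jg_{2,p}t^{-j}-z(s(\kappa))$ therefore have absolute value at most
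\[
p^5\max(V^{-1/2},q^{-1/4})\leq(p^5M)^{-1}.
\]
Together with \eqref{eq:eigen} this gives \eqref{eq:drift}.

Call $\kappa$ \emph{regular} if $|\langle re_\kappa,e_\kappa\rangle|_p=p^{-h}$. This depends only on the line through $e_\kappa$ modulo $p$. Every coset of $K_H^+$ in $K$ contains regular elements. To see this, put
\[
\Delta=A_v^{-t}(Q_{v'}-Q_v)A_v^{-1}=(1+r)^tQ_0(1+r)-Q_0.
\]
The reduction $\bar\Delta$ of $p^{-h}\Delta$ modulo $p$ is nonzero. From $\det(Q_0+\Delta)=\det Q_0$ we get ${\rm tr}(Q_0^{-1}\bar\Delta)=0$. As $p>n$, the form $\bar\Delta$ is not a multiple of $Q_0$, so it does not vanish on all isotropic lines modulo $p$. Now use $e^t\Delta e\equiv2\langle re,e\rangle$ modulo $p^{2h}$ and the transitivity of $K_H^+$ on these lines.

For $\lambda\in1+p\bZ_p$, left multiplication of $\kappa$ by $\diag(\lambda,1,\dots,1,\lambda^{-1})\in K_H^+$ multiplies $s(\kappa)$ by $\lambda^2$. If $\kappa$ is regular then $|s(\kappa)|_p\geq p^2$, so $\lambda^2s(\kappa)$ is uniformly distributed on a coset of a subgroup containing $p^{-1}\bZ_p$. Consequently, for each $\kappa_0\in K$ the set $\Omega=\{\kappa\in K_H^+:\kappa\kappa_0\text{ is regular}\}$ satisfies
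\begin{equation}\label{eq:cancel}
\int_\Omega d\kappa\geq p^{-C},\qquad\int_\Omega\chi(s(\kappa\kappa_0))\,d\kappa=0.
\end{equation}

\smallskip
\emph{Using the spectral gap.} Let $\bar f$ be the projection of $f$ to the $H_p^+$-invariant functions in $L^2(\mu)$. Let $K'\subset K_H^+$ be the kernel of reduction modulo $p^5M$ on $K_H$, and put
\[
\mathcal E_j(\omega)=\Bigl|\int_{K'}(f-\bar f)(t^j\kappa\omega)\,d\kappa\Bigr|,\qquad\mathcal E=\sum_{j:\,p^{4j}\geq V}\mathcal E_j.
\]
The function $f-\bar f$ is $K'$-invariant. So Theorem \ref{thm:oh}(2) gives $\|\mathcal E_j\|_2\ll(pM)^Cp^{-cj}$, and hence $\mu(\mathcal E)\ll(pM)^CV^{-c}$.

Both $\Omega$ and $\chi(s(\cdot))$ are $K'$-invariant. Integrate \eqref{eq:drift}, with $\kappa\kappa_0$ in place of $\kappa$, over $\kappa\in\Omega$. Replace $f$ by $\bar f$ on both sides and use \eqref{eq:cancel}. For almost every $\kappa_0$ we obtain
\[
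p^{-C}|\bar f(\kappa_0\omega_{v'})|\leq\int_{K_H^+}\bigl(\mathcal E(\kappa\kappa_0\omega_v)+\mathcal E(\kappa\kappa_0\omega_{v'})\bigr)\,d\kappa+O(V^{-1}).
\]
Integrating over $\kappa_0$ and summing over all matched $v'$ gives
\[
|\mu(f)|\leq\mu(|\bar f|)\ll p^C\bigl(\mu(\mathcal E)+V^{-1}\bigr)+D^{-c},
\]
as required.
\end{proof}

\subsection{Step II: Orthogonal lattices}

We now choose new parameters. Let $V=D^\eta$, let $M\leq V$, and let $p\nmid D$ be a prime with $V^B\leq p\leq2V^B$. Here $B$ will be large in terms of $d$, and $\eta$ small in terms of $B$. Given $f\in\cF(M)$, average over the marked point:
\[
f^\flat(x,y)=\int_{\bA^n/\bQ^n}f(x,\bar y\tau(w))\,dw.
\]
Then $f^\flat\in\cF(M)$. Put
\[
f_1=\int_{\SL_n(\bZ_p)}(f^\flat-f^\natural)^{z(1/p)\kappa}\,d\kappa.
\]
By Proposition \ref{prop:inv}, $\mu(f^\flat-f^\natural)=\mu(f_1)+O(p^CD^{-c})$.

We bound $f_1$ pointwise, as is done for Hecke operators in \cite{COU}. For fixed $x$, the function $f_1(x,\cdot)$ depends only on $\bar y$, is Lipschitz, and still has level $M$. Its $L^2$-norm is $O(p^{-1/2})$ by Theorem \ref{thm:oh}(1). Suppose that its absolute value is $\theta$ at a point of height at most $V$. Then it is at least $\theta/2$ on a set of measure $\gg(\theta/V)^C$, so $\theta\ll Vp^{-c}$. With Lemma \ref{lem:rare}(2) we get
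\begin{equation}\label{eq:base}
\mu(f^\flat)-\mu(f^\natural)\ll Vp^{-c}+R^\eps V^{-1}+p^CD^{-c}.
\end{equation}

\subsection{Step III: Passing from lattices to grids}

It remains to compare $\mu(f)$ with $\mu(f^\flat)$. As in \cite{AES}, the obstruction is concentration on an $\SL_n(\bQ_p)$-invariant section of the torus bundle. We rule it out by Fourier analysis along the fibres.

Let $\psi$ be the character of $\bA/\bQ$ which is trivial on $\hZ$ and equals $e(\cdot)$ on $\bR$. For a row vector $\xi\in\bQ^n$ and a function $F$ on $X\times\SL_n(\bA)$, compactly supported in the second variable, put
\[
\Theta[F,\xi](x,\bar y\tau(w))=\sum_{\gamma\in\SL_n(\bQ)}F(x,\bar y\gamma)\,\psi(\xi\gamma^{-1}w).
\]
This is a function on $X\times Y$, and
\begin{equation}\label{eq:unfold}
\Theta[F,\xi]=\Theta[F(\cdot,\cdot\,\gamma),\xi\gamma^{-1}]\qquad(\gamma\in\SL_n(\bQ)).
\end{equation}

Choose a $V^C$-Lipschitz function $\rho\geq0$ on $\SL_n(\bR)$, supported in $\|g\|\leq2V$, such that $\sum_{\gamma\in\SL_n(\bZ)}\rho(g\gamma)\leq1$, with equality if $\|g\|\leq V$. For $\bar y\in{\rm supp}\,\rho\times\SL_n(\hZ)$, the function $w\mapsto f(x,\bar y\tau(w))$ descends to a $2V$-Lipschitz function on $\bR^n/M\bZ^n$. Approximating it by its Fej\'er mean of order $V^6$ and using Lemma \ref{lem:rare}(2), we get
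\begin{equation}\label{eq:fourier}
\mu(f)-\mu(f^\flat)=\sum_{\xi\in M^{-1}\bZ^n,\ 0<|M\xi|\ll V^6}\mu(\Theta[F_\xi,\xi])+O(R^\eps V^{-1}).
\end{equation}
Here $F_\xi$ is the product of $\rho(\bar y_\infty)$, the indicator function of $\SL_n(\hZ)$, and a coefficient of the Fej\'er mean.

Consider one term $\Theta[F,\xi]$. By \eqref{eq:unfold} with a suitable $\gamma\in\SL_n(\bZ)$ of norm at most $V^C$, we may assume that $\xi=(m/M)e_1^t$ with $m\in\bZ$ and $0<|m|\leq V^C$. The function $F$ is then bounded, $V^C$-Lipschitz in $\bar y_\infty$, of level $M$, and supported where $\|\bar y_\infty\|\leq V^C$ and $\bar y_f\in\SL_n(\hZ)$. Its dependence on $\bar y_p$ is through the indicator function of $K_p=\SL_n(\bZ_p)$.

Let $U=V^{B'}$, where $B'$ is large in terms of $d$ and $B$ is large in terms of $B'$. For integers $1\leq t_1,\dots,t_n\leq p/U$, put $s_j=Mt_j/p$ and
\[
\gamma^{-1}=\Bigl(1+\sum_{j\geq2}s_jE_{1j}\Bigr)(1+s_1E_{21}),\qquad\xi_{\mathbf t}=\xi\gamma^{-1}=\frac mM(1+s_1s_2,s_2,\dots,s_n).
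\]
We claim that
\begin{equation}\label{eq:shift}
\mu(\Theta[F,\xi])=\mu(\Theta[F,\xi_{\mathbf t}])+O(V^CU^{-1}+p^CD^{-c}).
\end{equation}
By \eqref{eq:unfold}, we have to remove the right translation by $\gamma$ from $F$. At the primes other than $p$ it has no effect, since $\gamma\equiv1$ modulo $M$. At $p$ it replaces $K_p$ by $K_p\gamma^{-1}$. These two sets are unions of the same number of cosets $gK_p(p^4)$ with $p^2g$ integral, where $K_p(p^4)$ is the principal congruence subgroup. The series attached to such a coset is the translate by $g^{-1}$ of the series attached to $K_p(p^4)$, which lies in $V^C\cF(p^4M)$. So Proposition \ref{prop:inv} restores $K_p$ at a cost $O(p^CD^{-c})$. Finally, $\gamma=1+O(M/U)$ at the real place, which costs $O(V^C/U)$. This proves \eqref{eq:shift}.

We average \eqref{eq:shift} over $\mathbf t$. At a point of $K\omega_v$, the averaged series has at most $V^C$ nonzero terms. Each belongs to an integral representative $y=\bar y\tau(w)$ with $\|\bar y_\infty\|\leq V^C$, and is at most the absolute value of
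\begin{equation}\label{eq:avg}
\mathbb E_{\mathbf t}\,e\Bigl(t_1t_2\theta_1+\sum_{j\geq2}t_j\theta_j\Bigr),
\end{equation}
where $e(\theta_1)=\psi(mMw_1/p^2)$ and $e(\theta_j)=\psi(mw_j/p)$ for $j\geq2$.

Suppose that \eqref{eq:avg} exceeds $1/U$ in absolute value. Summing geometric series gives $\|\theta_j\|\ll U^2/p$ for $j\geq3$, and $\|\theta_2+t_1\theta_1\|\ll U^2/p$ for a proportion at least $1/(2U)$ of the $t_1$. Vinogradov's lemma \cite[Lemma 3.2]{GT} states that if $t\theta$ lies in an arc of length $\lambda\leq\sigma/2$ for a proportion $\sigma$ of the integers $t\leq T$, then $\|r\theta\|\ll\lambda\sigma^{-C}/T$ for some $1\leq r\ll\sigma^{-C}$. Hence there is $1\leq r\leq U^C$ with
\[
\|r\theta_1\|\leq U^C/p^2,\qquad\|r\theta_j\|\leq U^C/p\quad(j\geq2).
\]
With $m'=rmM$ we have $\psi(m'w_j/p)=1+O(U^C/p)$ for all $j$. This means that there is $k\in\bZ^n$ with
\[
k\equiv m'w_p\pmod p,\qquad|m'w_\infty-k|\leq U^C.
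\]

Let $u=(-k,m')^t$, viewed in the lattice with Gram matrix $y_\infty^tJ_\infty y_\infty=y_p^tJ_py_p$, which is $L_i$ in another basis. At both places $yu=(\bar y(m'w-k),m')^t$. Therefore
\begin{equation}\label{eq:section}
|u|\leq U^CR^{1/n},\qquad0<|(u,v)|\leq U^C,\qquad D|u|^2\equiv(u,v)^2\pmod p.
\end{equation}
The content of $u$ divides $(u,v)=m'$ and so is prime to $p$. Dividing by it, we may assume that $u$ is primitive. For each value of $(u,v)$, the number of $u$ satisfying the first and last conditions is $\ll U^CR^{d/n}/p$. By Lemma \ref{lem:rare}(1), the $v$ for which \eqref{eq:section} is soluble have density $\ll R^\eps U^Cp^{-n/d}$.

Returning to \eqref{eq:fourier}, we have shown that
\[
\mu(f)-\mu(f^\flat)\ll R^\eps V^{-1}+V^C\bigl(U^{-1}+R^\eps U^Cp^{-n/d}+p^CD^{-c}\bigr).
\]
Choose $B'$, $B$, $\eta$ and $\eps$ in this order. Then this bound and \eqref{eq:base} are both $O(V^{-1/2})$, and Theorem \ref{thm:orbits} holds with $\delta_0=\eta/2$. \qed

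\section{A neighbour relation}\label{sec:neighbours}

Let $\ell$ be an odd prime. An $\ell$-neighbour of $\bZ^3$, in the sense of Kneser, is an integral unimodular lattice $L\subset\bQ^3$ with $[\bZ^3:\bZ^3\cap L]=\ell$. The neighbours correspond to the $\ell+1$ isotropic lines modulo $\ell$, and $\ba\in\bZ^3$ belongs to a neighbour exactly when it is orthogonal modulo $\ell$ to the corresponding line. Every neighbour is isometric to $\bZ^3$. So the set
\[
\cR_\ell=\{\gamma\in\SO_3(\bQ):\gamma^{-1}\bZ^3\text{ is an $\ell$-neighbour of }\bZ^3\}
\]
has $24(\ell+1)$ elements. It is closed under inversion, and its elements have denominator $\ell$.

We say that $\gamma\in\cR_\ell$ is \emph{adapted} to $\ba\in\bZ^3$ if $-|\ba|^2$ is a nonzero square modulo $\ell$ and $\gamma\ba\in\bZ^3$. Under the first condition, $\ba^\perp$ contains exactly two isotropic lines modulo $\ell$. Thus exactly $48$ elements of $\cR_\ell$ are then adapted to $\ba$.

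Let $\phi$ be real valued with mean zero and $\|\phi\|\leq1$. Put $\Phi(v)=\phi([\Delta_v])$ for $v\in\bS^n(D)$, and $\Phi(v)=0$ for the imprimitive integer vectors of length $R$. Let $P=D^{\delta_0/10}$, and let $\cP$ be the set of primes in $[P,2P]$ not dividing $D$. Then $|\cP|\asymp P/\log P$.

\begin{prop}\label{prop:four}
Let $\ell_1,\dots,\ell_4\in\cP$ be distinct and let $\gamma_i\in\cR_{\ell_i}$. Let $\mathcal W$ be the set of $(\ba,\bb,\bc)\in\bS^n(D)$ such that $\gamma_1,\gamma_2$ are adapted to $\ba$ and $\gamma_3,\gamma_4$ are adapted to $\bb$. Then
\[
\sum_{(\ba,\bb,\bc)\in\mathcal W}\ \prod_{i=1,2}\ \prod_{j=3,4}\Phi(\gamma_i\ba,\gamma_j\bb,\bc)\ll P^{-1/2}|\mathcal W|+R^{d-2}D^{-\delta_0}.
\]
\end{prop}

\begin{proof}
Regard the $\gamma_i$ as elements of $\SO_d(\bQ)$, so that $\gamma_1,\gamma_2$ commute with $\gamma_3,\gamma_4$. Regard $\phi$ as a function on $Y$.

For $\sigma\in\SL_d(\hZ)$, let $r_i\in\bZ_{\ell_i}^d$ be the transpose of the last row of $\sigma_{\ell_i}$. Call $\sigma$ \emph{admissible} if, for each $i$, we have $|r_i|^2\equiv D$ modulo $\ell_i$ and $\gamma_i$ is adapted to the relevant block of $r_i$. These are conditions modulo $\ell_1\ell_2\ell_3\ell_4$.

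Let $\sigma$ be admissible and let $\ell=\ell_i$. The unimodular lattices $\bZ_\ell^d$ and $\gamma_i^{-1}\bZ_\ell^d$ are distinct, and both contain the vector $r_i$, whose norm is a unit. So both split off $\bZ_\ell r_i$ orthogonally, and the two complements in $r_i^\perp$ are distinct lattices of the same covolume. Applying $\sigma_\ell$, which maps $r_i^\perp$ to $\bQ_\ell^n$, we find $h_i\in\bG(\bQ_\ell)$ with
\begin{equation}\label{eq:h}
h_i^{-1}\bZ_\ell^d=\sigma_\ell\gamma_i^{-1}\bZ_\ell^d,\qquad h_i\in\bigl(\SL_n(\bQ_\ell)\smallsetminus\SL_n(\bZ_\ell)\bigr)\tau(\bZ_\ell^n).
\end{equation}
Define
\[
f_0(\sigma,y)=\prod_{i=1,2}\ \prod_{j=3,4}\phi(h_ih_jy)
\]
for admissible $\sigma$, and $f_0(\sigma,y)=0$ otherwise. The function $f_0$ has level $M=(\ell_1\ell_2\ell_3\ell_4)^2\leq D^{\delta_0}$ in both variables.

Put $\Psi(y)=\phi(h_3y)\phi(h_4y)$. By \eqref{eq:h} and Theorem \ref{thm:oh}(1) at $\ell_3$, we have $\int\Psi\,dm_Y\ll P^{-1/2}$. The same argument at $\ell_1$ gives
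\begin{equation}\label{eq:mix}
\int f_0(\sigma,y)\,dm_Y(y)=\int\Psi(h_1y)\Psi(h_2y)\,dm_Y(y)\ll P^{-1/2}.
\end{equation}

For $v\in\bS^n(D)$, the points of $Ky_v$ have the form $y=(a_Dk,\sigma)\SL_d(\bQ)$, where $k\in\SO_d(\bR)$ satisfies $kv=Re_d$ and $\sigma\in\SL_d(\hZ)$ has last row $v^t$. Such a $\sigma$ is admissible exactly when $v\in\mathcal W$. In that case the lattice \eqref{eq:lattice} of $h_ih_jy$ is $a_Dk(\gamma_i\gamma_j)^{-1}\bZ^d$, as one checks at each prime using \eqref{eq:h}. The vector $\gamma_i\gamma_jv$ is primitive because the $\ell_i$ do not divide $D$, and this lattice represents its grid. Thus
\[
f_0(\sigma,y)=1_{\mathcal W}(v)\prod_{i,j}\Phi(\gamma_i\gamma_jv).
\]

A point $x=\SO_d(\bR)(1,\sigma)\SL_d(\bQ)$ determines $\sigma\in\SL_d(\hZ)$ up to right multiplication by $\Gamma_1=\SO_d(\bZ)$. For such $x$ let $f(x,y)$ be the average of $f_0(\sigma,y)$ over these $\sigma$, and put $f(x,y)=0$ for all other $x$. Then $f/4\in\cF(M)$. Changing $\sigma$ by an element of $\Gamma_1$ only permutes $\bS^n(D)$, so the sum in the proposition is $|\Gamma_1|R^{d-2}\mu(f)$. In the same way, \eqref{eq:mix} gives $R^{d-2}\mu(f^\natural)\ll P^{-1/2}|\mathcal W|$. Now apply Theorem \ref{thm:orbits}.
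\end{proof}

\section{Deducing Theorems \ref{thm:primes} and \ref{thm:main} from Theorem \ref{thm:orbits}}\label{sec:deduce}

\subsection{Decomposition into products of spheres}

We keep the notation of \S\ref{sec:neighbours}; the assumptions made there on $\phi$ involve no loss of generality. Fixing $\bc$ and $m=|\ba|^2$ also fixes $m'=|\bb|^2$. So the integer vectors of length $R$ are partitioned into \emph{rectangles} $\mathcal A\times\mathcal B\times\{\bc\}$, where $\mathcal A$ and $\mathcal B$ consist of all vectors in $\bZ^3$ of squared length $m$ and $m'$ respectively.

Call an integer $0\leq m\leq D$ \emph{exceptional} if $\bigl(\frac{-m}\ell\bigr)=1$ for fewer than $|\cP|/4$ primes $\ell\in\cP$. Call a rectangle exceptional if $m$ or $m'$ is.

\begin{lem}\label{lem:exc}
The exceptional rectangles contain $O(R^{d-2+\eps}/|\cP|)$ vectors in total.
\end{lem}

\begin{proof}
By periodicity of the Jacobi symbol,
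\[
\sum_{1\leq m\leq D}\Bigl(\sum_{\ell\in\cP}\Bigl(\frac{-m}\ell\Bigr)\Bigr)^2\ll D|\cP|+P^4.
\]
A positive $m\leq D$ has $O(1)$ prime factors in $\cP$. Hence there are $O(D/|\cP|)$ exceptional integers. Let $r_k$ count representations as a sum of $k$ squares. Each $m$ occurs as $|\ba|^2$ for $r_3(m)\,r_{d-3}(D-m)\ll R^{d-4+\eps}$ vectors, and likewise as $|\bb|^2$.
\end{proof}

\subsection{Removing the weights}

Fix a nonempty rectangle and write $\Phi(\ba,\bb)$ for $\Phi(\ba,\bb,\bc)$. For symmetric matrices $\mathsf M,\mathsf M'$ with nonnegative entries, indexed by $\mathcal A$ and $\mathcal B$, put
\[
\square(\mathsf M,\mathsf M')=\sum_{\ba_1,\ba_2\in\mathcal A}\ \sum_{\bb_1,\bb_2\in\mathcal B}\mathsf M(\ba_1,\ba_2)\,\mathsf M'(\bb_1,\bb_2)\prod_{i,j=1}^2\Phi(\ba_i,\bb_j).
\]
This is a nonnegative combination of values of the quadratic form $\mathsf M$, namely at the vectors $\Phi(\cdot,\bb_1)\Phi(\cdot,\bb_2)$. So it is monotone in $\mathsf M$ for the order on quadratic forms, and likewise in $\mathsf M'$.

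Let $\mathsf N(\ba_1,\ba_2)$ be the number of $\gamma\in\bigcup_{\ell\in\cP}\cR_\ell$ which are adapted to $\ba_1$ and send it to $\ba_2$. Define $\mathsf N'$ on $\mathcal B$ in the same way. Both matrices are symmetric, so $\square(\mathsf N^2,\mathsf N'^2)\geq0$ on every rectangle.

\begin{lem}\label{lem:box}
On a rectangle that is not exceptional,
\[
\Bigl|\sum_{\ba\in\mathcal A,\,\bb\in\mathcal B}\alpha(\ba,\bc)\beta(\bb,\bc)\Phi(\ba,\bb)\Bigr|^4\leq\frac{|\mathcal A|^3|\mathcal B|^3}{|\cP|^4}\,\square(\mathsf N^2,\mathsf N'^2).
\]
\end{lem}

\begin{proof}
Let $\mathsf J,\mathsf J'$ be the matrices with all entries $1$. Two applications of the Cauchy--Schwarz inequality bound the left side by $|\mathcal A|^2|\mathcal B|^2\,\square(\mathsf J,\mathsf J')$.

Every row of $\mathsf N$ has sum $48\,|\{\ell\in\cP:(\frac{-m}\ell)=1\}|\geq|\cP|$. So the constant vector is an eigenvector of the positive semidefinite matrix $\mathsf N^2$ with eigenvalue at least $|\cP|^2$. Since $\mathsf J/|\mathcal A|$ is the orthogonal projection onto the constants, we have $\mathsf J\leq|\mathcal A||\cP|^{-2}\mathsf N^2$ as quadratic forms. The same holds on $\mathcal B$, and the lemma follows by monotonicity.
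\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sum of $\square(\mathsf N^2,\mathsf N'^2)$ over all rectangles is
\[
\sum_{\ell_1,\dots,\ell_4\in\cP}\ \sum_{\gamma_i\in\cR_{\ell_i}}\ \sum_{(\ba,\bb,\bc)}\ \prod_{i=1,2}\ \prod_{j=3,4}\Phi(\gamma_i\ba,\gamma_j\bb,\bc).
\]
The innermost sum runs over the integer vectors of length $R$ with $\gamma_1,\gamma_2$ adapted to $\ba$ and $\gamma_3,\gamma_4$ adapted to $\bb$. An imprimitive vector contributes zero: a prime dividing it divides $D$, so it differs from the $\ell_i$ and divides the rotated vectors too.

For given $\ell_1,\dots,\ell_4$, each vector occurs for at most $48^4$ choices of the $\gamma_i$. So the tuples with a repeated prime contribute $O(|\cP|^3R^{d-2})$. By Proposition \ref{prop:four}, each of the other tuples contributes $O(R^{d-2}(P^{-1/2}+P^4D^{-\delta_0}))$. The whole sum is therefore $O(|\cP|^4R^{d-2}P^{-1/2})$.

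The sum of $|\mathcal A||\mathcal B|$ over all rectangles is $O(R^{d-2})$. By H\"older's inequality and Lemmas \ref{lem:exc} and \ref{lem:box}, the left side of \eqref{eq:main} is
\[
\ll R^{d-2}P^{-1/8}+R^{d-2+\eps}/|\cP|.
\]
This proves the theorem with $\delta=\delta_0/80$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
Let $\varphi_1,\dots,\varphi_d$ be continuous functions on $[-1,1]$, bounded by $1$. The weight $\prod_i\varphi_i(v_i/R)1_{v_i\text{ prime}}$ has the form $\alpha(\ba,\bc)\beta(\bb,\bc)$. Put $\varphi=\varphi_1\otimes\dots\otimes\varphi_d$. Theorem \ref{thm:main} and \eqref{eq:hua} give
\[
\nu_D(\varphi\otimes\phi)=\nu_D(\varphi\otimes1)\int\phi\,dm_{\cY_n}+O(\|\phi\|D^{-\delta/2}).
\]
For $\varphi=1$ this is the stated rate, after renaming $\delta$. The functions $\varphi$ span a dense subspace of $C(\bS^n)$, and $\nu_D(\varphi\otimes1)\to m_{\bS^n_+}(\varphi)$ as recalled in the introduction. The weak$^*$ convergence follows.
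\end{proof}

\begin{rem}\label{rem:sharp}
In no dimension $d\geq4$ does \eqref{eq:main} hold for all weights of the form $\alpha(v_3,\dots,v_d)$. Suppose it did, and take $D$ odd, so that $|\bS^n(D)|=R^{d-2+o(1)}$. Let $\mathcal O\subset\cY_n$ be a ball of radius $D^{-\eta}$ about a fixed point, with $\eta>0$ small. The case $\alpha=1$ shows that a proportion $O(D^{-\eta})$ of $\bS^n(D)$ has its grid in $\mathcal O$. Each value of $(v_3,\dots,v_d)$ is taken by $D^{o(1)}$ vectors. Let $\alpha$ be the indicator function of the values taken by no vector with grid in $\mathcal O$. Then $\alpha=1$ on almost all of $\bS^n(D)$. This contradicts \eqref{eq:main} for $\phi=\phi_0-\int\phi_0\,dm_{\cY_n}$, where $\phi_0$ is a bump function on $\mathcal O$.
\end{rem}

\end{document}
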